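\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.25in,right=1.25in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\A}{\mathbb A}
\newcommand{\bk}{\mathbf k}
\newcommand{\bw}{\mathbf w}
\newcommand{\bm}{\mathbf m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\lap}{\lessapprox}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Transition threshold for Gill's flow]{Zero transition threshold exponent for Gill's flow\\ in a porous slab via isothermal coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider natural convection in a vertical porous slab whose walls are impermeable and kept at different temperatures. Gill proved in 1969 that the conduction state, which carries a Couette-type shear, is linearly stable at every Rayleigh number $\Ra$. The energy method gives nonlinear stability for perturbations of size $\Ra^{-1}$. We prove, in three dimensions, that the transition threshold exponent is zero: for every $\gamma>0$, perturbations of size $\Ra^{-\gamma}$ in a Sobolev space depending on $\gamma$ decay. In any Gevrey class, a negative power of $\log\Ra$ is small enough. We also obtain inviscid damping and enhanced dissipation.

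The proof has three ingredients. We use the temperature as a coordinate, which removes the transport across the slab. We then prove linear estimates in the Wiener algebra that hold up to the walls. Finally, we control the error of an approximate solution by an energy built on the displacement of the fluid.
\end{abstract}

\maketitle

\section{Introduction}

A shear flow may be linearly stable for all values of the control parameter while its basin of attraction shrinks as the parameter grows. The \emph{transition threshold problem} asks for the rate of this shrinking \cite{TTRD,BGM}. We study it for one of the basic flows of porous media convection \cite{Gill,NB}.

Let $\Omega=(0,1)\times\mathbb T$, where $\mathbb T$ is a two-dimensional rectangular torus with arbitrary fixed periods. Points are denoted by $(x,y,z)$, and $z$ points upwards. In advective time units, the Darcy--Boussinesq equations for a slab heated from the side are
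\begin{equation}\label{G}
\begin{cases}
\partial_tT+u\cdot\nabla T=\kappa\Delta T,\qquad \kappa=\Ra^{-1},\\
u=Te_z-\nabla p,\qquad \nabla\cdot u=0,\\
T|_{x=0}=0,\qquad T|_{x=1}=1,\qquad u\cdot e_x|_{x=0,1}=0.
\end{cases}
\end{equation}
The pressure is periodic and has mean zero. Adding a mean vertical pressure gradient only translates the solution in $z$. \emph{Gill's flow} is the steady state $T=x$, $u=xe_z$. The perturbation $\theta=T-x$ vanishes on the walls and solves
\begin{equation}\label{pert}
\partial_t\theta+x\theta_z-p_x+v\cdot\nabla\theta=\kappa\Delta\theta,\qquad v=\theta e_z-\nabla p,\qquad \Delta p=\theta_z,
\end{equation}
with $p_x=0$ on the walls. Data in $H^1_0\cap L^\infty$ generate a unique global solution in $C(\mathbb R_+;H^1_0)\cap L^2_{\rm loc}(\mathbb R_+;H^2)$. This is standard, because the maximum principle bounds $v$ in $L^6$; see for instance \cite{LT}.

\smallbreak
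\textbf{Aim of the paper.} Let $\gamma_*$ be the infimum of the $\gamma>0$ with the following property: for some $m$ and all large $\Ra$, the condition $\|\theta_0\|_{H^m}\le\Ra^{-\gamma}$ implies $\theta(t)\to0$. The energy method gives $\gamma_*\le1$, and we know of no better bound in the literature. We show that $\gamma_*=0$.

\smallbreak
\textbf{Difficulties.} The shear creates small scales in $x$, and the term $v\cdot\nabla\theta$ loses a derivative in that direction. For the Navier--Stokes equations, such a loss is paid for with a power of the viscosity or with Gevrey regularity of the mixed profile. Here we can use neither. The heat flux $\theta_x$ obeys a Neumann condition that mixing violates, so boundary layers form even for smooth data. Moreover, the wall pressure decays slowly, and our linear estimates for it give only the borderline rate $t^{-1}$.

\smallbreak
\textbf{Ideas of the proof.} We take $T$ as the coordinate across the slab. The transport is then tangent to the coordinate surfaces, and the shear is exactly linear. It suffices to control the slope of the isotherms in the Wiener algebra, which requires no derivative of the mixed profile. We do so with logarithmic losses at bounded tangential frequencies, and obtain a very accurate approximate solution. The error is controlled by a second estimate, which uses no mixing and loses no derivative.

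\smallbreak
\textbf{Main result in Sobolev spaces.} Throughout, we set
\[
L=\log\Ra,\qquad \mu=\kappa^{1/3}L^{-6}.
\]

\begin{theorem}\label{thm:sob}
Let $0<\gamma\le1$. There exist $m\in\mathbb N$ and $R_0$ such that the following holds for $\Ra\ge R_0$. If $\theta_0$ vanishes on the walls and
\[
\|\theta_0\|_{H^m(\Omega)}\le\varrho:=\Ra^{-\gamma},
\]
then the solution of \eqref{pert} tends to zero exponentially in $H^1$. Moreover, for all $t\ge0$,
\begin{equation}\label{concl}
\begin{gathered}
\|\nabla\theta(t)\|_{L^\infty}\le\sqrt\varrho\,e^{-\kappa t}+\kappa^{10},\qquad
\|\theta_z(t)\|_{L^\infty}\le\sqrt\varrho\,e^{-\mu t}+\kappa^{10},\\
\int_0^\infty\|\theta_z\|_{L^2}\,dt\le\sqrt\varrho .
\end{gathered}
\end{equation}
\end{theorem}

The two-dimensional problem is the case of data independent of $y$. For more regular data, Theorem~\ref{thm:gev} replaces $\Ra^{-\gamma}$ by a power of $1/\log\Ra$.

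\section{Previous results and the large Rayleigh number obstruction}

\subsection{Linear and energy stability}
Gill \cite{Gill} proved linear stability for every $\Ra$. The result depends on the setting: permeable walls \cite{Bar} or a heterogeneous permeability \cite{SSh} can destabilize the flow. Finite-amplitude perturbations were considered by Wolanski \cite{Wol}, and Straughan \cite{Str} treated the three-dimensional nonlinear problem by energy methods. Results of this type, see also \cite{FR,ScS,GS}, give unconditional stability below a finite Rayleigh number, or stability for all $\Ra$ under a restriction on the initial amplitude.

We recall the second argument. The function $x\theta_z-p_x$ vanishes on the walls, and
\begin{equation}\label{gill}
\Delta(x\theta_z-p_x)=\nabla\cdot(x\nabla\theta_z).
\end{equation}
It is therefore orthogonal to $\Delta\theta$, and
\begin{equation}\label{energy}
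\frac12\frac d{dt}\|\nabla\theta\|_{L^2}^2+\kappa\|\Delta\theta\|_{L^2}^2
=\int v\cdot\nabla\theta\,\Delta\theta\le C\|\nabla\theta\|_{L^2}\|\Delta\theta\|_{L^2}^2 .
\end{equation}
Thus perturbations with $\|\nabla\theta_0\|_{L^2}\le c\kappa$ decay. The cubic term is absorbed by diffusion alone, which is why the admissible size is $\Ra^{-1}$.

\subsection{Shear flows and porous media without diffusion}
For Couette flow in the Navier--Stokes equations, Sobolev stability holds with exponent $1/3$ in two dimensions \cite{MZ}, and with exponent $1$ in a three-dimensional channel \cite{CWZ}. Exponent zero is known in two dimensions, without walls, for sufficiently strong Gevrey regularity \cite{BMV}. At lower regularity, echoes are an obstruction \cite{DM}.

For $\kappa=0$, the equations in \eqref{G} form the incompressible porous media equation. Its horizontal stable stratifications, which generate no shear, have been studied since \cite{Elg}. Bianchini, Crin-Barat, Shou and Wang \cite{BCSW} used the density as a coordinate to remove the transport across level sets in that problem; see also \cite{LL}, and \cite{BD} for stratified Euler flows. Lemma~\ref{lem:coord} is the same change of variables, with diffusion and walls.

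\subsection{Plan of the paper and notation}
Section~\ref{sec:main} contains the remaining statements, and Section~\ref{sec:strat} outlines the argument. The linear theory is in Section~\ref{sec:lin} and the nonlinear estimates are in Section~\ref{sec:nl}. Section~\ref{sec:proofs} proves the theorems. Three technical lemmas are proved in the appendices.

We write $\nabla'=(\partial_y,\partial_z)$, and $\bk=(l,k)$ for the dual variable, with $\lambda=|\bk|$. If $k\ne0$, then $|k|\gtrsim1$. A vector is split as $Z=(Z_1,Z')$. The $L^2$ norm and scalar product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We always assume that $\kappa$ is small, and we use two parameters
\begin{equation}\label{Lam}
K\ge1,\qquad \Lambda=KL^2\le\kappa^{-1/10}.
\end{equation}
We write $A\lesssim B$ for $A\le CB$, and $A\lap B$ for $A\le\Lambda^CB$. Here $C$ depends only on the periods of $\mathbb T$. Note that $\Lambda^Ce^{-cL^2}$ is smaller than any fixed power of $\kappa$.

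\section{Main results}\label{sec:main}

\begin{theorem}[Logarithmic threshold]\label{thm:gev}
For $s\ge1$ there is $b>0$ with the following property. Let $B\ge1$ and $\Ra\ge R_0(s,B)$. If $\theta_0$ vanishes on the walls and
\[
\|\partial^\alpha\theta_0\|_{L^\infty}\le\varrho\,B^{|\alpha|}(\alpha!)^s\quad\text{for all }\alpha,\qquad \varrho:=(\log\Ra)^{-b},
\]
then all the conclusions of Theorem~\ref{thm:sob} hold.
\end{theorem}

Both theorems follow from a criterion on the initial isotherms. If $\|\theta_0\|_{C^2}\le\frac12$, the isotherm $\{T_0=\tau\}$ is a graph $x=\tau+h_0(\tau,y,z)$. Let $c_\bk$ be the $H^2(0,1)$ norm of the tangential Fourier coefficient $\widehat h_0(\cdot,\bk)$.

\begin{theorem}[Stability criterion]\label{thm:crit}
There exist $a\ge10$ and $\kappa_0>0$ such that the following holds for $\kappa\le\kappa_0$ and $K$ as in \eqref{Lam}. Assume that $\theta_0$ vanishes on the walls, $\|\theta_0\|_{C^2}\le\frac12$, and
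\begin{equation}\label{hyp}
\sum_\bk c_\bk\le\varepsilon\le\Lambda^{-2a},\qquad \sum_{\lambda>K}\lambda c_\bk\le\kappa^{20}.
\end{equation}
Then $\theta(t)\to0$ exponentially in $H^1$, and \eqref{concl} holds with $\Lambda^a\varepsilon+\kappa^5$ in place of $\sqrt\varrho$.
\end{theorem}

\begin{remark}
The first bound in \eqref{concl} shows that the isotherms never overturn. The second is enhanced dissipation, on the time scale $\Ra^{1/3}$ up to logarithms. Since $\|\nabla p\|\lesssim\|\theta_z\|$, the third shows that the horizontal velocity is integrable in time, uniformly in $\Ra$. This is inviscid damping.
\end{remark}

\begin{remark}[Scope]
The index $m$ in Theorem~\ref{thm:sob} is of order $1/\gamma$. We do not prove that the basin of attraction contains a ball independent of $\Ra$. Nor do we decide whether Gill's flow attracts all initial data.
\end{remark}

\section{Proof strategy}\label{sec:strat}

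\begin{itemize}
\item Let $h$ be the displacement of the isotherms, and $j=h_\tau$. Apart from diffusion, the nonlinearity in the equation for $j$ is a \emph{tangential} divergence of a product of $\nabla h$ and the pressure gradient.
\item At the linear level, $j$ is a passive scalar with a smooth nonlocal source. The source solves a Volterra equation, as in the theory of Landau damping \cite{MV}. We invert it in $L^2_t$ using \eqref{gill}, and then in $L^1_t$ by a Hilbert--Schmidt argument.
\item We solve the nonlinear problem with tangential frequencies truncated at $\Lambda$. An exponential weight shows that the truncation error is of size $e^{-L^2}$, up to powers of $\kappa$.
\item We show that the linearization around this approximate solution amplifies errors by at most a power of $\Ra$. The scheme of an accurate approximation followed by a rough stability estimate is that of Grenier \cite{Gre}.
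\end{itemize}

The last step rests on the Lagrangian form of Darcy's law, which also underlies its gradient flow structure \cite{Otto}. Formally, for $\kappa=0$, a divergence-free displacement $\xi$ of the particles obeys
\[
(\partial_t+u\cdot\nabla)\xi=-\nabla q-\nabla^2p\,\xi .
\]
Neither the shear nor $\nabla^2T$ appears, so $\|\xi\|$ is controlled by $\nabla^2p\in L^1_tL^\infty$. Proposition~\ref{prop:stab} gives a rigorous version with diffusion.

\section{Functional setting and linear estimates}\label{sec:lin}

\subsection{Wiener norms}
For $f=\sum_{n\ge0}f_n\cos n\pi\tau$ on $(0,1)$, set
\[
|f|_r=\sum(1+n)^r|f_n|,\qquad \|f\|_{H^{\pm1}}^2=\sum(1+n)^{\pm2}|f_n|^2 .
\]
The $H^1$ norm is equivalent to the usual one. We have $|\tau|_0=1$ and
\begin{equation}\label{carl}
|fg|_0\le|f|_0|g|_0,\qquad \|f\|_{H^{-1}}\le|f|_{-1},\qquad |f|_0\lesssim\|f\|^{1/2}\|f\|_{H^1}^{1/2}.
\end{equation}

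\subsection{The linearized operator}
In this section we fix $\bk$ with $k\ne0$ and $\lambda\le\Lambda$. We write $\nabla=(\partial_\tau,i\bk)$, $\Delta=\partial_\tau^2-\lambda^2$ and $t_*=1/\mu$. On $H^1_0(0,1)$, with norm $\|\nabla h\|$, define
\[
\mathcal Lh=\kappa\Delta h-ik\tau h-P_\tau,\qquad\text{where}\quad \Delta P=-ikh,\quad P_\tau(0)=P_\tau(1)=0 .
\]
This is a bounded perturbation of the Dirichlet operator $\kappa\Delta$.

\begin{lemma}[Resolvent bounds]\label{lem:res}
If $h(t)=e^{t\mathcal L}h(0)$, then
\begin{equation}\label{ed}
\frac d{dt}\|\nabla h\|^2=-2\kappa\|\Delta h\|^2,\qquad \|\nabla h(t)\|\lesssim e^{-c\kappa^{1/3}L^{-4}t}\|\nabla h(0)\| .
\end{equation}
For $f\in H^2\cap H^1_0$ and $\omega\in\mathbb R$, we have $\|(i\omega-\mathcal L)^{-1}f\|\lesssim L^5\|\Delta f\|$.
\end{lemma}

Let $S(t)$ be the semigroup generated by $\kappa\Delta-ik\tau$ with Neumann conditions. We write HS for the Hilbert--Schmidt norm.

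\begin{lemma}[Passive scalar]\label{lem:pas}
We have
\begin{equation}\label{pas1}
\sup_{t\le t_*}|S(t)f|_0+\int_0^{t_*}\big(\kappa|S(t)f|_2+|S(t)f|_{-1}\big)\,dt\lap|f|_0,
\end{equation}
and $\|S(t)\|_{{\rm HS}(H^1,H^{-1})}\lap(1+t)^{-1}$ for $0\le t\le t_*$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lin}.

\begin{proposition}[Linear estimate]\label{prop:lin}
Let $h(t)=e^{t\mathcal L}h(0)$ and $j=h_\tau$. Then
\[
\sup_{t\ge0}e^{\mu t}|j|_0+\int_0^\infty e^{\mu t}\big(\kappa|j|_2+|j|_{-1}\big)\,dt\lap|j(0)|_0 .
\]
\end{proposition}

\begin{proof}
\emph{(i) The Volterra equation.} The derivative $\partial_\tau$ maps $H^1_0$ onto the mean-zero functions in $L^2$, and $\|h\|\simeq\|j\|_{H^{-1}}$. It conjugates $\mathcal L$ to
\[
\mathcal Gj=\kappa\Delta j-ik\tau j-\lambda^2P,
\]
with Neumann conditions. Extend $\mathcal G$ to $L^2$ by $\mathcal G1=-1$. Then $\mathcal G=\kappa\Delta-ik\tau+\mathcal B$, where $\mathcal Bj=-\lambda^2P$ for mean-zero $j$, and $\mathcal B1=-1+\kappa\lambda^2+ik\tau$. In particular, $\|\mathcal B\|_{H^{-1}\to H^1}\lap1$.

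Consider the operators $\mathcal K(t)=\mathcal BS(t)$ and $\mathcal R(t)=\mathcal Be^{t\mathcal G}$ on $H^1$. Duhamel's formula gives
\begin{equation}\label{vol}
\mathcal R=\mathcal K+\mathcal K*\mathcal R=\mathcal K+\mathcal R*\mathcal K .
\end{equation}
By Lemma~\ref{lem:res}, $\mathcal R$ decays exponentially and $\|\mathcal R(t)\|\lap1$. The same lemma bounds its Fourier transform in time:
\[
\|\widehat{\mathcal R}(\omega)\|=\|\mathcal B(i\omega-\mathcal G)^{-1}\|_{H^1\to H^1}\lap1 .
\]
By Lemma~\ref{lem:pas}, $\|t\mathcal K(t)\|_{\rm HS}\lap1$ for $t\le t_*$.

\emph{(ii) Integrability of $\mathcal R$.} Multiply the first identity in \eqref{vol} by $t$ and use the second. With $\delta_0$ the Dirac mass, we get
\[
t\mathcal R=(\delta_0+\mathcal R)*(t\mathcal K)*(\delta_0+\mathcal R).
\]
For $t\le\sigma\le t_*$, we may truncate $t\mathcal K$ to $(0,\sigma)$. Plancherel's theorem for Hilbert--Schmidt valued functions then gives $\|t\mathcal R\|_{L^2(0,\sigma;{\rm HS})}\lap\sigma^{1/2}$. Hence $\int_{\sigma/2}^\sigma\|\mathcal R\|\,dt\lap1$. There are $O(L)$ dyadic intervals between $1$ and $t_*$, so $\int_0^{t_*}\|\mathcal R\|\,dt\lap1$.

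\emph{(iii) Conclusion.} The source $\mathcal Bj$ equals $(\delta_0+\mathcal R)*(\mathcal BS(\cdot)j(0))$. By (ii) and \eqref{pas1}, its $L^1(0,t_*;H^1)$ norm is $\lap|j(0)|_0$. Since $j=S(\cdot)j(0)+S*\mathcal Bj$, the bound \eqref{pas1} holds with $j(t)$ in place of $S(t)f$ and $|j(0)|_0$ on the right.

Next, \eqref{ed} gives $\kappa\int_{t_*/2}^{t_*}\|\Delta h\|^2\,dt\lap e^{-cL^2}|j(0)|_0^2$. Thus $|j(t_1)|_0\le e^{-c'L^2}|j(0)|_0$ at some time $t_1\le t_*$. Restarting at $t_1$, we find $|j(t_*)|_0\le e^{-2}|j(0)|_0$. Iteration over intervals of length $t_*$ finishes the proof.
\end{proof}

\section{A priori estimates in isothermal coordinates}\label{sec:nl}

In this section we assume the hypotheses of Theorem~\ref{thm:crit}. The constants in $\lap$ do not depend on $a$, which is chosen last. In particular, any quantity that is $\lap\varepsilon$ is as small as we wish.

\subsection{Step 1. The change of variables}
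Let $T$ satisfy the boundary conditions in \eqref{G}, with $T_x>0$. Let $u$ and $p$ be given by Darcy's law, and set $\mathcal F(T)=T_t+u\cdot\nabla T-\kappa\Delta T$. Define $h$ by
\[
X(t,\tau,y,z)=(\tau+h,y,z),\qquad T\circ X=\tau .
\]
Then $h=0$ on the walls. Put $J=1+h_\tau$ and $P=p\circ X$. Write $(\nabla p)\circ X=(V,W)$, so that the tangential velocity is $U=\tau e_z-W$. Finally, let
\[
\A=\begin{pmatrix}(1+|\nabla'h|^2)/J&-\nabla'h^{\mathsf T}\\-\nabla'h&JI_2\end{pmatrix},\qquad
\A^{-1}=\begin{pmatrix}J&\nabla'h^{\mathsf T}\\\nabla'h&(I_2+\nabla'h\otimes\nabla'h)/J\end{pmatrix}.
\]

\begin{lemma}\label{lem:coord}
We have $\A\nabla P=(V-W\cdot\nabla'h,JW)$, and
\begin{gather}
\nabla\cdot(\A\nabla P)=-h_z,\qquad(\A\nabla P)_1=0\ \text{ on the walls},\label{press}\\
-J\,\mathcal F(T)\circ X=\mathcal H(h):=h_t+U\cdot\nabla'h+V-\kappa\Delta h+\kappa\partial_\tau\frac{|\nabla h|^2}J,\label{H}\\
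\partial_\tau(U\cdot\nabla'h+V)=\nabla'\cdot(JU).\label{div}
\end{gather}
\end{lemma}

\begin{proof}
For any $f$, with $F=f\circ X$, the chain rule gives $f_x\circ X=F_\tau/J$ and $(\nabla'f)\circ X=\nabla'F-F_\tau\nabla'h/J$, and likewise for $\partial_t$. Hence
\begin{equation}\label{chain}
\A\nabla F=\big(f_x\circ X-\nabla'h\cdot(\nabla'f)\circ X,\ J(\nabla'f)\circ X\big),\qquad
J(\Delta f)\circ X=\nabla\cdot(\A\nabla F).
\end{equation}
Taking $f=p$ and using $\Delta p=T_z$, we obtain \eqref{press}. Taking $f=T$ gives \eqref{H}, because $u\circ X=(-V,U)$ and $(1+|\nabla'h|^2)/J=1-h_\tau+|\nabla h|^2/J$. Finally, $U\cdot\nabla'h+V=\tau h_z+(\A\nabla P)_1$, so \eqref{div} follows from \eqref{press}.
\end{proof}

\subsection{Step 2. An approximate solution}
Write $\|f\|_*=\|f\|_{L^\infty}+\|\nabla'f\|_{L^\infty}$.

\begin{proposition}\label{prop:app}
There is a global function $h$, vanishing on the walls, with $\nabla^3h$ and $\partial_t\nabla h$ bounded, such that the corresponding temperature $T^a$, pressure $p^a$ and residual $\mathcal E=\mathcal F(T^a)$ satisfy
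\begin{gather}
\|\nabla(T_0-T^a(0))\|_{L^\infty}\lesssim\kappa^{20},\qquad \|\mathcal E(t)\|_{W^{1,\infty}}\le\kappa^{20}e^{-\kappa t},\label{app1}\\
e^{\kappa t}\|\nabla h\|_*+e^{\mu t}\|h_z\|_{L^\infty}+\|\nabla p^a\|_{L^\infty}+\int_0^\infty\|h_z\|_{L^\infty}\,dt\lap\varepsilon .\label{app2}
\end{gather}
Moreover, $\int_0^\infty\fa\,dt\le1$, where
\[
\fa=\|h_z\|_{L^\infty}+\|\nabla p^a\|_{W^{1,\infty}}+\kappa\|\nabla^3h\|_{L^\infty}+\kappa\|\nabla^2h\|_*^2+\|\mathcal H(h)\|_{W^{1,\infty}} .
\]
\end{proposition}

\begin{proof}
\emph{(i) Norms.} Extend $h$ oddly and $P$ evenly to $\tau\in\mathbb R/2\mathbb Z$. Let $\widehat f(n,\bk)$ denote the Fourier coefficients on the doubled torus. At time $t$, set
\[
\|f\|_r=\sum_{n,\bk}(1+|n|)^re^{\lambda/K+\mu_kt}|\widehat f(n,\bk)|,\qquad \mu_0=\kappa,\quad\mu_k=\mu\ \text{ for }k\ne0 .
\]
Since $\mu_{k+k'}\le\mu_k+\mu_{k'}$, the norm $\|\cdot\|_0$ is an algebra norm, and $\|fg\|_2\lesssim\|f\|_2\|g\|_0+\|f\|_0\|g\|_2$. Let $\Pi$ be the projection onto $\lambda\le\Lambda$, and let $f_{\ne}$ be the part of $f$ with $k\ne0$. We seek $h=\Pi h$ with $j=h_\tau$ small in the norm
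\[
\tn j=\sup_t\|j\|_0+\int_0^\infty\big(\kappa\|j\|_2+\|j_{\ne}\|_{-1}\big)\,dt .
\]
For such $h$ we have $\|\nabla h\|_r\lap\|j\|_r$.

\emph{(ii) The pressure.} Let $P^0$ solve $\Delta P^0=-h_z$ in $\Omega$ with Neumann conditions. Expanding in cosines and applying Cauchy--Schwarz in $n$, we bound the contribution of the mode $\bk$ to $\nabla P^0$ by $C|k|\|\widehat h(\cdot,\bk)\|_{L^2(0,1)}$. Therefore $\|\nabla P^0\|_0\lap\|j_{\ne}\|_{-1}$.

The multiplier $\mathbb Q=\nabla\Delta^{-1}\nabla\cdot$ on the doubled torus is bounded for $\|\cdot\|_0$. Both $\mathbb Q$ and $\A$ preserve the fields whose first component is odd and whose other components are even. Thus \eqref{press} is solved by the Neumann series for
\[
\nabla P=\nabla P^0-\mathbb Q(\A-I)\nabla P .
\]
The field $Z=\A\nabla P-\nabla P^0$ is divergence free, $Z_1$ is odd, and
\begin{equation}\label{PZ}
\|\nabla P\|_0\lap\|j_{\ne}\|_{-1},\qquad\|Z\|_0\lap\|j\|_0\|j_{\ne}\|_{-1}.
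\end{equation}

\emph{(iii) The fixed point.} We can write
\[
\mathcal H(h)=h_t+\tau h_z+P^0_\tau-\kappa\Delta h-\mathcal N(h),\qquad\mathcal N(h)=-Z_1-\kappa\partial_\tau\frac{|\nabla h|^2}J .
\]
The function $\mathcal N(h)$ is odd in $\tau$. Since $\nabla\cdot Z=0$,
\begin{equation}\label{key}
\partial_\tau\mathcal N(h)=\nabla'\cdot Z'-\kappa\partial_\tau^2\frac{|\nabla h|^2}J .
\end{equation}
Expanding $1/J$ in a power series and using \eqref{PZ}, we deduce
\begin{equation}\label{N}
\|\Pi\partial_\tau\mathcal N(h)\|_0\lap\|j\|_0\big(\|j_{\ne}\|_{-1}+\kappa\|j\|_2\big).
\end{equation}
The same series show that, on the ball $\tn j\le\Lambda^{-a}$, the map $j\mapsto\Pi\partial_\tau\mathcal N(h)$ with values in $L^1(\mathbb R_+;\|\cdot\|_0)$ has a differential of norm $\lap\Lambda^{-a}$.

Let $h^*$ be the truncation of the sine--Fourier series of $h_0$ to $\lambda\le K$ and $n\le\kappa^{-50}$. By \eqref{carl} and \eqref{hyp},
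\begin{equation}\label{hstar}
\|h^*_\tau\|_0\lesssim\varepsilon,\qquad\|h^*_\tau\|_2\le\kappa^{-C},\qquad\|h_0-h^*\|_{C^1}\lesssim\kappa^{20}.
\end{equation}
We solve
\begin{equation}\label{trunc}
h_t+\tau h_z+P^0_\tau-\kappa\Delta h=\Pi\mathcal N(h),\qquad h(0)=h^* .
\end{equation}
For the linear problem with a source $F=\Pi F$ vanishing on the walls, we have
\[
\tn j\lap\|j(0)\|_0+\int_0^\infty\|F_\tau\|_0\,dt .
\]
For $k\ne0$, this is Proposition~\ref{prop:lin} and Duhamel's formula. For $k=0$, the equation is the heat equation with $n\ge1$, and the bound is explicit. By \eqref{N}, the Picard iteration converges to a global solution of \eqref{trunc} with $\tn j\lap\varepsilon$.

\emph{(iv) Regularity and residual.} The equation is autonomous, so we may differentiate the Picard iterates $j^{(i)}$ in time. The same estimates give
\[
\tn{\partial_tj^{(i+1)}}\le\Lambda^C\|h^*_\tau\|_2+\tfrac12\tn{\partial_tj^{(i)}} .
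\]
Hence $\|j_t\|_0\le\kappa^{-C}$. By \eqref{trunc} and \eqref{N},
\[
\kappa\|j\|_2\lap\|j_t\|_0+\|j\|_0+\kappa\|j\|_0\|j\|_2 .
\]
We absorb the last term and obtain $\|j\|_2\le\kappa^{-C}$. This proves the stated regularity.

Now $\mathcal H(h)=-(I-\Pi)\mathcal N(h)$, and $\lambda e^{-\lambda/K}\le\Lambda e^{-L^2}$ for $\lambda>\Lambda$. By \eqref{PZ} and \eqref{key},
\[
\|\mathcal H(h)\|_{W^{1,\infty}}\le\kappa^{-C}e^{-L^2}e^{-\kappa t}.
\]
With \eqref{H}, this gives the second bound in \eqref{app1}. The first follows from \eqref{hstar}, the formula $\nabla T\circ X=(1,-\nabla'h)/J$, and $\|h_0\|_{C^2}\lesssim1$.

\emph{(v) The remaining bounds.} We have $\|h_z\|_{L^\infty}\lap e^{-\mu t}\|j_{\ne}\|_{-1}$. Moreover, $V=P_\tau/J$ and $W=\nabla'P-V\nabla'h$, so the weight $e^{\lambda/K}$ and \eqref{PZ} give $\|(V,W)\|_*\lap\|j_{\ne}\|_{-1}$. This proves \eqref{app2}.

The derivatives $\nabla'(V,W)$ are the values of the symmetric matrix $\nabla^2p^a$ on the tangent vectors to the isotherms. The trace of this matrix is $-h_z/J$. As $\nabla h$ is small, it follows that
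\[
|\nabla^2p^a\circ X|\lesssim|\nabla'(V,W)|+|h_z| .
\]
Finally, $\|\nabla^3h\|_{L^\infty}\lap\|j\|_2$ and $\|\nabla^2h\|_*^2\lap\|j\|_0\|j\|_2$. Thus $\int_0^\infty\fa\,dt\le\Lambda^C\varepsilon+\kappa^{19}\le1$.
\end{proof}

\subsection{Step 3. The displacement energy}
For a function $\phi$, let $v[\phi]=\phi e_z-\nabla q$, where $\Delta q=\phi_z$ and $q_x=0$ on the walls. Let $u^a=T^ae_z-\nabla p^a$. On a time interval $(0,t_0)$, set
\[
\|\phi\|_Y=\sup_t\|\nabla\phi\|+\|\Delta\phi\|_{L^2_tL^2}.
\]

\begin{proposition}\label{prop:stab}
Let $\phi$ vanish on the walls and at $t=0$, and solve
\begin{equation}\label{linT}
\phi_t+u^a\cdot\nabla\phi+v[\phi]\cdot\nabla T^a-\kappa\Delta\phi=f\in L^2_tL^2 .
\end{equation}
Then $\|\phi\|_Y\lesssim\kappa^{-3}\|f\|_{L^2_tL^2}$, uniformly in $t_0$.
\end{proposition}

\begin{proof}
We work in the isothermal coordinates of $T^a$, and write $D=\partial_t+U\cdot\nabla'$. Differentiating \eqref{H} in space gives
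\begin{equation}\label{DA}
|D\nabla h|+|\nabla'U|+|W|\lesssim\fa .
\end{equation}

\emph{(i) The linearized equation.} The variation of $h$ in the direction $\phi$ is $\eta=-J\,\phi\circ X$. Like $\phi$, it belongs to $L^2_t(H^2\cap H^1_0)\cap H^1_tL^2$. The variation of $(V,W)$ is
\[
(\dot V,\dot W)=(\nabla q)\circ X+\eta\,(\nabla p^a_x)\circ X .
\]
Put $Q=q\circ X$. By \eqref{chain},
\[
\Phi:=(\dot V-\dot W\cdot\nabla'h,\ J\dot W)=\A\nabla Q+O(\fa)\eta .
\]
We linearize \eqref{H} and \eqref{div}, first for smooth $\phi$ and then by density. This gives
\begin{gather}
D\eta+\Phi_1-\kappa\Delta\eta=R:=-\kappa\partial_\tau(\beta\cdot\nabla\eta)+g,\label{eta}\\
\partial_\tau(U\cdot\nabla'\eta+\Phi_1)=\nabla'\cdot(\eta_\tau U-\Phi').\label{div2}
\end{gather}
Here $\beta$ is the gradient of $\zeta\mapsto|\zeta|^2/(1+\zeta_1)$ at $\zeta=\nabla h$, and
\begin{equation}\label{g}
g=-Jf\circ X-\partial_\tau(\eta\,\mathcal E\circ X),\qquad\|g\|\lesssim\|f\|+\kappa^{20}\|\nabla\eta\| .
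\end{equation}
The function $U\cdot\nabla'\eta+\Phi_1$ vanishes on the walls. Testing \eqref{eta} with $-\varphi_\tau$ and using \eqref{div2}, we obtain, for all $\varphi\in H^1(\Omega)$,
\begin{equation}\label{weak}
\langle\partial_t\eta_\tau,\varphi\rangle-\langle\eta_\tau U-\Phi',\nabla'\varphi\rangle+\kappa\langle\nabla\eta_\tau,\nabla\varphi\rangle=-\langle R,\varphi_\tau\rangle .
\end{equation}
Let a bar denote the average over $\mathbb T$, and set $b=\bar\eta_\tau$. Then
\begin{equation}\label{b}
\langle b_t,\varphi\rangle+\kappa\langle b_\tau,\varphi_\tau\rangle=-\langle\bar R,\varphi_\tau\rangle .
\end{equation}

\emph{(ii) The tangential displacement.} Put $\mathcal IR=\nabla'(\Delta')^{-1}(R-\bar R)$. Let $\bm\in L^2_tH^1(\Omega;\mathbb R^2)$ be the solution, with zero initial value, of the linear parabolic problem
\begin{equation}\label{m}
\langle D\bm+\bm\,\nabla'\cdot U-\bm\cdot\nabla'U+\Phi'+bW,\psi\rangle+\kappa\langle\nabla\bm,\nabla\psi\rangle=\langle\mathcal IR,\psi_\tau\rangle
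\end{equation}
for all $\psi\in H^1(\Omega;\mathbb R^2)$. We claim that $\bw=(\eta,\bm)$ satisfies
\begin{equation}\label{constr}
\nabla\cdot\bw=\eta_\tau+\nabla'\cdot\bm=b .
\end{equation}
Take $\psi=-\nabla'\varphi$ in \eqref{m}, add \eqref{weak} and subtract \eqref{b}. We use the identities
\[
\nabla'\cdot(U\cdot\nabla'\bm+\bm\,\nabla'\cdot U-\bm\cdot\nabla'U)=\nabla'\cdot(U\,\nabla'\cdot\bm),\qquad\nabla'\cdot\big(b(U+W)\big)=0 .
\]
They show that $d=\nabla\cdot\bw-b\in L^2_tL^2$ solves $d_t-\kappa\Delta d=-\nabla'\cdot(dU)$, with Neumann conditions and zero data. The right side lies in $L^2_t(H^1)^*$, so $d$ is an energy solution. Gronwall's lemma gives $d=0$.

\emph{(iii) The energy inequality.} Define
\[
E=\langle\bw,\A^{-1}\bw\rangle+\|b\|^2\simeq\|\bw\|^2+\|b\|^2,\qquad M^2=\|\nabla\bw\|^2+\|b_\tau\|^2 .
\]
The first component of $\Psi=\A^{-1}\bw$ is $J\eta+\nabla'h\cdot\bm$, which vanishes on the walls. We test \eqref{eta}, \eqref{m} and \eqref{b} with $\Psi_1$, $\Psi'$ and $b$, respectively. By \eqref{DA} and Poincar\'e's inequality for $\Psi_1$,
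\begin{multline}\label{en}
\frac12\frac{dE}{dt}+\langle\nabla Q,\bw\rangle+\kappa\langle\nabla\bw,\nabla\Psi\rangle+\kappa\|b_\tau\|^2\\
\le C\fa E+C\|R\|_-\big(\|\nabla\Psi\|+\|b_\tau\|\big),
\end{multline}
where $\|\cdot\|_-$ is the norm of $L^2_\tau H^{-1}(\mathbb T)$. Since $\A$ is close to $I$,
\[
\langle\nabla\bw,\nabla\Psi\rangle\ge\tfrac12\|\nabla\bw\|^2-C\|\nabla^2h\|_*^2E,\qquad\|\nabla\Psi\|\lesssim M+\|\nabla^2h\|_*E^{1/2}.
\]

For the pressure term, write $q=\partial_zq^0$, where $\Delta q^0$ is the mean-free part of $\phi$, with Neumann conditions. By \eqref{constr},
\[
\langle\nabla Q,\bw\rangle=-\langle Q,b\rangle=\langle Q_\tau,\bar\eta\rangle=\int_\Omega q_x\,\bar\eta(T^a)=-\int_\Omega q^0_x\,b(T^a)\,T^a_z .
\]
The last two integrals are in the original variables. Hence this term is $O(\|h_z\|_{L^\infty}E)$.

For $R$, the constraint \eqref{constr} gives $\|\nabla\eta\|_-\lesssim E^{1/2}$ and $\|\partial_\tau\nabla\eta\|_-\lesssim M$. Multiplication by a function $F$ has norm $\lesssim\|F\|_*$ on $L^2_\tau H^{-1}(\mathbb T)$. Therefore
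\[
\|R\|_-\lesssim\kappa\|\nabla h\|_*M+\kappa\|\nabla^2h\|_*E^{1/2}+\|g\| .
\]
We insert these bounds in \eqref{en}, and use \eqref{g} and the smallness of $\|\nabla h\|_*$. This yields
\[
\frac{dE}{dt}+c\kappa M^2\le C\fa E+C\kappa^{-1}\|f\|^2 .
\]
Since $E(0)=0$ and $\int\fa\le1$, we conclude that
\begin{equation}\label{L2}
\|\phi\|_{L^2_tL^2}\lesssim\|\nabla\eta\|_{L^2_tL^2}\lesssim\kappa^{-1}\|f\|_{L^2_tL^2}.
\end{equation}

\emph{(iv) Return to the original variables.} Test \eqref{linT} with $-\Delta\phi$. The coefficients $u^a$ and $\nabla T^a$ are bounded, and $\|\nabla\phi\|^2\le\|\phi\|\|\Delta\phi\|$. Hence
\[
\frac d{dt}\|\nabla\phi\|^2+\kappa\|\Delta\phi\|^2\lesssim\kappa^{-3}\|\phi\|^2+\kappa^{-1}\|f\|^2 .
\]
Together with \eqref{L2}, this proves the proposition.
\end{proof}

\subsection{Step 4. Control of the error}
Let $T$ be the solution of \eqref{G}, and put $\phi=T-T^a$. Then $\phi$ solves \eqref{linT} with $f=-\mathcal E-v[\phi]\cdot\nabla\phi$, but with nonzero initial value. Let $\phi^0$ be the Dirichlet heat flow $e^{\kappa t\Delta}\phi(0)$. By \eqref{app1},
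\[
\|\phi^0\|_Y+\|\mathcal E\|_{L^2_tL^2}\lesssim\kappa^{39/2}.
\]
Apply Proposition~\ref{prop:stab} to $\phi-\phi^0$, with the additional source $-u^a\cdot\nabla\phi^0-v[\phi^0]\cdot\nabla T^a$. Since $\|v[\phi]\cdot\nabla\phi\|\lesssim\|\nabla\phi\|\|\Delta\phi\|$, we obtain
\[
\|\phi\|_Y\lesssim\kappa^{33/2}+\kappa^{-3}\|\phi\|_Y^2 .
\]
By continuity in $t_0$, it follows that $\|\phi\|_Y\le\kappa^{16}$ on $(0,\infty)$.

For the pointwise bound, we use two properties of the Dirichlet heat semigroup, which follow by odd reflection:
\[
\|\nabla e^{t\Delta}\phi(0)\|_{L^\infty}\le\|\nabla\phi(0)\|_{L^\infty},\qquad\|\nabla e^{t\Delta}F\|_{L^\infty}\lesssim t^{-3/4}e^{-t}\|F\|_{L^6}.
\]
The velocity $u^a+v[\phi]$ is bounded in $L^6$, so Duhamel's formula shows that $N=\sup_{t\le t_0}\|\nabla\phi\|_{L^\infty}$ is finite. Moreover, $\|\nabla\phi\|_{L^6}\le\kappa^{16/3}N^{2/3}$ and $\|v[\phi]\|_{L^6}\lesssim\kappa^{16}$. Thus
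\[
N\lesssim\kappa^{20}+\kappa^{-1}\big(\kappa^{16/3}N^{2/3}+\kappa^{16}N+\kappa^{16}\big),
\]
and therefore
\begin{equation}\label{err}
\sup_{t\ge0}\|\nabla(T-T^a)\|_{L^\infty}\lesssim\kappa^{13}.
\end{equation}

\section{Nonlinear stability}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:crit}}
We have $\nabla(T^a-x)\circ X=-\nabla h/J$. For $a$ large, the two pointwise bounds in \eqref{concl} follow from \eqref{app2} and \eqref{err}.

At time $t_1=\kappa^{-2}$, the same estimates give $\|\nabla\theta(t_1)\|\lesssim\kappa^{13}$. By \eqref{energy}, we then have $\|\nabla\theta(t)\|\lesssim\kappa^{13}e^{-\kappa(t-t_1)}$ for $t\ge t_1$. This proves the exponential convergence. Splitting the time integral at $t_1$, we also get
\[
\int_0^\infty\|\theta_z\|\,dt\lesssim\int_0^{t_1}\|h_z\|_{L^\infty}\,dt+\kappa^{11},
\]
and \eqref{app2} concludes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:sob}}
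Take $K=\kappa^{-\gamma/(4a)}$ and an integer $m\ge8+80a/\gamma$. Then \eqref{Lam} holds for small $\kappa$. The function $h_0$ solves $h_0=-\theta_0(\tau+h_0,y,z)$. Sobolev embedding and implicit differentiation give $\|h_0\|_{C^{m-2}}\le C_m\varrho$. Hence $c_\bk\le C_m\varrho(1+\lambda)^{4-m}$, and
\[
\sum_\bk c_\bk\le\varepsilon:=C_m'\varrho,\qquad\sum_{\lambda>K}\lambda c_\bk\le C_m'K^{7-m}\le\kappa^{20}.
\]
Since $\Lambda^{2a}=\kappa^{-\gamma/2}L^{4a}$, we have $\varepsilon\le\Lambda^{-2a}$ and $\Lambda^a\varepsilon+\kappa^5\le\sqrt\varrho$ for small $\kappa$. Theorem~\ref{thm:crit} applies.\qed

\subsection{Proof of Theorem~\ref{thm:gev}}
Take $K=L^{2s}$ and $b=(4s+4)a+1$. By Lemma~\ref{lem:gev}, $c_\bk\le C\varrho\exp(-c\lambda^{1/s})$, with constants depending on $s$ and $B$. Thus the tail in \eqref{hyp} is at most $e^{-c'L^2}$, and we may take $\varepsilon=C'\varrho$. Since $\Lambda^{2a}=L^{b-1}$, we again have $\varepsilon\le\Lambda^{-2a}$ and $\Lambda^a\varepsilon+\kappa^5\le\sqrt\varrho$ for small $\kappa$.\qed

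\appendix

\section{Proofs of the linear lemmas}\label{app:lin}
By complex conjugation we may assume $k>0$. Set $\delta=(\kappa/k)^{1/3}$, so that $\kappa^{1/2}\le\delta\lesssim\kappa^{1/3}$.

\subsection{Proof of Lemma~\ref{lem:res}}
We use a multiplier that changes sign at the critical layer, as in \cite{CLWZ}. By \eqref{gill}, for $h$ in the domain of $\mathcal L$ and $\varphi\in H^2\cap H^1_0$,
\[
-\langle\nabla\mathcal Lh,\nabla\varphi\rangle=\kappa\langle\Delta h,\Delta\varphi\rangle+ik\langle\tau\nabla h,\nabla\varphi\rangle .
\]
This gives the identity in \eqref{ed}, and shows that $-\mathcal L$ is m-accretive.

Let $(i\omega-\mathcal L)h=f$, and put $\tau_0=-\omega/k$. Then
\begin{equation}\label{form}
\delta^3\langle\Delta h,\Delta\varphi\rangle+i\langle(\tau-\tau_0)\nabla h,\nabla\varphi\rangle=\mathsf F(\varphi):=k^{-1}\langle\nabla f,\nabla\varphi\rangle .
\end{equation}
Define
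\[
E^2=\int_0^1(|\tau-\tau_0|+\delta)|\nabla h|^2\,d\tau+\delta^3\|\Delta h\|^2 .
\]
We use $h(0)=0$ and Cauchy--Schwarz, the inequality $\|h_\tau\|_{L^\infty}^2\lesssim\delta^{-1}\|h_\tau\|^2+\delta\|h_{\tau\tau}\|^2$, and $\lambda L^{1/2}\le\delta^{-1}$. They give
\begin{equation}\label{sup}
\|h\|_{L^\infty}\lesssim L^{1/2}E,\qquad\|\nabla h\|_{L^\infty}\lesssim\delta^{-1}E .
\end{equation}
Consequently, for a small fixed $\sigma_0$, the region $|\tau-\tau_0|\le\sigma_0\delta$ contributes at most $E^2/2$ to the integral in $E^2$.

Let $\chi$ be smooth, odd and nondecreasing, with $\chi=1$ on $[1,\infty)$. Set $\rho=\chi(L(\tau-\tau_0)/\delta)$. Since $L^{-1}\le\sigma_0$,
\[
E^2\lesssim\int(\tau-\tau_0)\rho|\nabla h|^2+\delta^3\|\Delta h\|^2 .
\]
The real part of \eqref{form} with $\varphi=h$ gives $\delta^3\|\Delta h\|^2\le|\mathsf F(h)|$. The imaginary part with $\varphi=\rho h$, together with \eqref{sup}, gives
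\begin{align*}
\int(\tau-\tau_0)\rho|\nabla h|^2
&\le|\mathsf F(\rho h)|+\int|\tau-\tau_0||\rho'||h_\tau||h|+\delta^3\|\Delta h\|\,\|2\rho'h_\tau+\rho''h\|\\
&\lesssim|\mathsf F(\rho h)|+L^{-1/2}E^2+L^2|\mathsf F(h)|^{1/2}E .
\end{align*}
Therefore $E^2\lesssim L^4|\mathsf F(h)|+|\mathsf F(\rho h)|$.

If $f\in H^2\cap H^1_0$, then $|\mathsf F(\varphi)|\lesssim\|\Delta f\|\|\varphi\|$. By \eqref{sup}, we get $E\lesssim L^{9/2}\|\Delta f\|$ and $\|h\|\lesssim L^5\|\Delta f\|$.

For general $f\in H^1_0$, we use $\|\nabla h\|\le\delta^{-1/2}E$ and $\|\nabla(\rho h)\|\lesssim L\delta^{-1/2}E$. They give
\[
\|\nabla h\|\lesssim L^4(k\delta)^{-1}\|\nabla f\|\lesssim L^4\kappa^{-1/3}\|\nabla f\| .
\]
Wei's theorem \cite[Theorem~1.3]{Wei} states that, if $H$ is m-accretive on a Hilbert space and $\|(H-i\omega)h\|\ge\nu\|h\|$ for all real $\omega$ and all $h$ in its domain, then $\|e^{-tH}\|\le e^{\pi/2-\nu t}$. With $H=-\mathcal L$, this proves the decay in \eqref{ed}.\qed

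\subsection{Proof of Lemma~\ref{lem:pas}}
We drop the harmless factor $e^{-\kappa\lambda^2t}$.

\emph{(i) Short times.} The Neumann heat semigroup is a contraction for $|\cdot|_0$, and
\[
\kappa\int_0^1|e^{\kappa t\partial_\tau^2}f|_2\,dt\lesssim|f|_0 .
\]
Multiplication by $k\tau$ has norm at most $\Lambda$ for $|\cdot|_0$. Duhamel's formula and Gronwall's lemma therefore prove \eqref{pas1} on $[0,1/\Lambda]$.

\emph{(ii) Plane waves.} Let $1/\Lambda\le t\le t_*$, and put $\ell=\sqrt{\kappa t}$. Then $\kappa\le\ell\lap\delta$ and $\ell\lap(1+t)^{-1}$. For $\xi_0\in\mathbb R$ and $\xi=\xi_0-kt$, write
\[
w:=S(t)e^{i\xi_0\tau}=A\,e^{i\xi\tau}+w^b,\qquad A=\exp\Big(-\kappa\int_0^t(\xi_0-ks)^2\,ds\Big)\le e^{-\ell^2\xi^2/4}.
\]
The first term solves the differential equation exactly. Hence $w^b$ solves it too, with zero initial value. Both $|w|^2$ and $|w^b|^2$ are subsolutions of the heat equation. The maximum principle gives $|w|\le1$, so $|w^b|\le2$. Comparison with error functions then yields
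\[
|w^b|^2\le8e^{-\operatorname{d}(\tau)^2/4\ell^2},\qquad\operatorname{d}(\tau)=\min(\tau,1-\tau).
\]

Near a point $\tau_0$, multiply $w$ by $e^{ik\tau_0t}$ and rescale parabolically at the length $\frac12\min(\ell,\delta)$. The result solves a heat equation with a bounded affine potential, and with Neumann conditions on the walls. Interior and boundary regularity give $|\partial_\tau^iw|\lap\ell^{-i}$ for $i\le4$. The same bounds hold for $Ae^{i\xi\tau}$, and hence for $w^b$. Interpolating on intervals of length $\ell$, we obtain
\[
|\partial_\tau^iw^b|\lap\ell^{-i}e^{-c\operatorname{d}(\tau)^2/\ell^2},\qquad i\le3 .
\]
By \eqref{carl}, it follows that $|w^b|_0+\ell^2|w^b_{\tau\tau}|_0\lap1$. Splitting the cosine series at $n=1/\ell$, we also get
\[
|w^b|_{-1}\lesssim L\|w^b\|_{L^1}+\ell|w^b|_0\lap\ell .
\]

The $n$-th cosine coefficient of $e^{i\xi\tau}$ is bounded by
\[
\frac{C(1+|\xi|)}{(1+n+|\xi|)(1+|n\pi-|\xi||)} .
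\]
Hence $|e^{i\xi\tau}|_0+(1+|\xi|)|e^{i\xi\tau}|_{-1}\lesssim\log(2+|\xi|)$. Moreover, $(1+\ell^2\xi^2)A\log(2+|\xi|)\lesssim L$. Finally, $|w|_2\lesssim|w|_0+|w_{\tau\tau}|_0$ by the Neumann condition. Altogether, uniformly in $\xi_0$,
\[
|w|_0+\kappa t|w|_2\lap1,\qquad|w|_{-1}\lap\frac1{1+|\xi_0-kt|}+\frac1{1+t}.
\]

\emph{(iii) Conclusion.} Take $\xi_0=\pm n\pi$ and integrate in time. This proves \eqref{pas1} for $f=\cos n\pi\tau$, uniformly in $n$, and the general case follows by summation. For $0\le t\le t_*$, parts (i) and (ii) also give
\[
\|S(t)\|_{{\rm HS}(H^1,H^{-1})}^2\lap\sum_{n\ge0}\frac1{(1+n)^2}\Big(\frac1{(1+|n\pi-kt|)^2}+\frac1{(1+t)^2}\Big)\lesssim\frac1{(1+t)^2}.
\]
This completes the proof.\qed

\section{Gevrey regularity of the initial isotherms}

\begin{lemma}\label{lem:gev}
Under the assumptions of Theorem~\ref{thm:gev}, we have $|h_0|\le\varrho$ and, for $|\alpha|=N\ge1$,
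\[
|\partial^\alpha h_0|\le C\varrho\,(8B)^NN^{sN},
\]
where $C$ depends only on $s$ and $B$.
\end{lemma}

\begin{proof}
The first bound follows from $h_0=-\theta_0(\tau+h_0,y,z)$. Fix a point $\mathsf p=(\tau,y,z)$. Let $\Theta$ be the Taylor polynomial of degree $N$ of $\theta_0$ at the image of $\mathsf p$ under $X(0,\cdot)$. Replacing $\theta_0$ by $\Theta$ does not change the derivatives of $h_0$ at $\mathsf p$ up to order $N$.

We have $(\alpha!)^{s-1}\le N^{(s-1)|\alpha|}$ for $|\alpha|\le N$. Hence $|\nabla\Theta|\le C\varrho$ on the complex polydisc of radius $r=(4BN^{s-1})^{-1}$, uniformly in $N$. For small $\varrho$, the contraction principle gives a holomorphic solution of $h=-\Theta(\tau+h,y,z)$ on the polydisc of radius $r/2$ around $\mathsf p$. It satisfies $|h-h_0(\mathsf p)|\le C\varrho r$. Cauchy's inequalities conclude the proof.
\end{proof}

\end{document}
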